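\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Divisibility governs the complexity of biased Avoider-Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $(p:q)$ Avoider-Enforcer game, Avoider and Enforcer take respectively $p$ and $q$ vertices of a hypergraph per turn, and Avoider loses if she ends up with a whole hyperedge. Gledel and Oijid proved in 2022 that the $(1:1)$ game is {\sf PSPACE}-complete. Much of the theory of these games, however, concerns other biases. We show that, for every bias, the rank at which the game becomes intractable is determined, up to a factor of four, by the least divisor $d$ of $p+q$ that exceeds $p$. The game is solvable in polynomial time up to rank $d$, and is {\sf PSPACE}-complete from rank $4d-1$ on. For instance, in rank $7$ the $(1:6)$ game is polynomial, while the $(1:5)$ and $(1:7)$ games are {\sf PSPACE}-complete. Moreover, $d$ is exactly the largest rank in which every win of Enforcer is witnessed by a bounded number of vertices. We also prove that the lower threshold bias of a hypergraph with $n$ vertices is {\sf PSPACE}-hard to approximate: it is hard to tell whether it is $0$ or at least $n^{1/2-\varepsilon}$.
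\end{abstract}

\section{Introduction}

\subsection{Related works}

A positional game is played by two players who share out the vertices of a hypergraph by claiming them in turn. The subject goes back to Hales and Jewett in 1963~\cite{HJ} and to Erd\H{o}s and Selfridge in 1973~\cite{ES}. In the Maker-Breaker convention, one player tries to own a hyperedge. In the Avoider-Enforcer convention, due to Lu in 1991~\cite{Lu}, she tries not to own one.

Since the work of Chv\'atal and Erd\H{o}s in 1978~\cite{CE}, these games have largely been studied with a \emph{bias}, that is, with players who claim several vertices per turn. Extra vertices never hurt in a Maker-Breaker game, so the winner changes only once when the bias of one player grows. Hefetz, Krivelevich and Szab\'o observed in 2007~\cite{HKS} that Avoider-Enforcer games have no such monotonicity, and they introduced a lower and an upper threshold bias. Estimating these thresholds is a central task of the area; see the survey of Krivelevich~\cite{Kri}. Divisibility is known to matter here~\cite{BBGT}. In particular, Ferber, Krivelevich and Naor studied hypergraphs with disjoint hyperedges in 2013~\cite{FKN}. They showed that sufficiently many disjoint hyperedges of size at most $k$ always give Enforcer a win if and only if $\gcd(p+q,j)\le p$ for all $j\le k$.

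On the algorithmic side, unbiased Maker-Breaker games are now classified by their \emph{rank}, the largest size of a hyperedge. Schaefer proved them {\sf PSPACE}-complete in 1978~\cite{Sch}. They are polynomial in rank $3$ by a theorem of Galliot, Gravier and Sivignon~\cite{GGS}, and {\sf PSPACE}-complete in rank $4$ by a theorem of Galliot~\cite{Gal}. For unbiased Avoider-Enforcer games, Miltzow and Stojakovi\'c obtained {\sf NP}-hardness in 2022~\cite{MS}, and Gledel and Oijid then obtained {\sf PSPACE}-completeness in rank $6$~\cite{GO}. Galliot, Gledel and Parreau~\cite{GGP} solved rank $2$, as well as linear hypergraphs of rank $3$ when Avoider moves last. These complexity results all concern the bias $(1:1)$.

\subsection{Presentation of the results}

Let $p$ and $q$ be positive integers. In the $(p:q)$ \emph{game} on a hypergraph $H=(V,E)$, Avoider moves first and claims exactly $p$ free vertices per turn, while Enforcer claims exactly $q$. A player who finds too few free vertices claims them all. Enforcer wins if Avoider's vertices eventually contain a hyperedge, and Avoider wins otherwise. These are the original rules of~\cite{HKS}, often called the \emph{strict} rules.

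\begin{problem}{\sc $(p:q)$-Avoider-Enforcer}

\noindent Input: A hypergraph $H$.

\noindent Output: True if and only if Avoider wins the $(p:q)$ game on $H$.
\end{problem}

Our results are stated in terms of the number
\[
d(p,q)=\min\{d : d \text{ divides } p+q \text{ and } d>p\}.
\]
Thus $d(1,q)$ is the least prime factor of $q+1$, and $d(p,q)=p+q$ whenever $q\le p$.

\begin{theorem}\label{thm:main}
Let $p,q\ge1$ and $d=d(p,q)$. On hypergraphs of rank at most $k$, the {\sc $(p:q)$-Avoider-Enforcer} problem is solvable in polynomial time if $k\le d$, and is {\sf PSPACE}-complete if $k\ge 4d-1$.
\end{theorem}

So every bias gives a {\sf PSPACE}-complete game, but no single rank is hard for all biases unless ${\sf P}={\sf PSPACE}$. Theorem~\ref{thm:main} does not settle the ranks from $d+1$ to $4d-2$. The algorithm comes from a structural property, and for that property we find the exact threshold. We write $H[X]$ for the hypergraph on $X$ formed by the hyperedges contained in $X$.

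\begin{theorem}\label{thm:local}
Let $p,q,k\ge1$. The following holds if and only if $k\le d(p,q)$. There is a constant $N$ such that Enforcer wins the $(p:q)$ game on a hypergraph $H=(V,E)$ of rank at most $k$ exactly when he wins it on $H[X]$ for some $X\subseteq V$ with $|X|\le N$ and $|X|\equiv|V| \pmod{p+q}$.
\end{theorem}

The \emph{lower threshold bias} $f^-(H)$ is the largest $B\ge0$, possibly infinite, such that Enforcer wins the $(1:b)$ game on $H$ for all $1\le b\le B$. Our method handles many biases at once, and shows that this parameter cannot be estimated even crudely.

\begin{theorem}\label{thm:threshold}
For every $\varepsilon\in(0,1/2)$, it is {\sf PSPACE}-hard to distinguish, among hypergraphs $H$ of rank at most $7$ with $n$ vertices, those with $f^-(H)\ge n^{1/2-\varepsilon}$ from those on which Avoider wins the $(1:b)$ game for every odd $b$, and which therefore have $f^-(H)=0$.
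\end{theorem}

The proofs start by replacing the bias with a congruence condition: Enforcer offers smaller and smaller sets, whose sizes lie in prescribed classes modulo $p+q$, and Avoider picks one vertex from each. As in the disjoint case~\cite{FKN}, she can protect sets of size $d$, but she cannot protect many smaller ones. An amplification lemma then lets Enforcer work modulo $d$, provided he rarely changes the residue of his offers. This lemma is used in both the algorithm and the reduction.

For $d=2$, the hardness is obtained by amplifying the theorem of Gledel and Oijid, and their rank $6$ remains better than ours for the bias $(1:1)$. For $d\ge3$ we give a new reduction. It goes through a game in which one player decides in which order the variables are set, as does the reduction of Gledel, Oijid, Tavenas and Thomass\'e for Client-Waiter games~\cite{GOTT}. Its two chains of implications were suggested by work on quantified formulas with two existential literals per clause~\cite{FKK}. Sunflowers were also used in~\cite{GOTT}, for Waiter-Client games.

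Section~\ref{sec:prelim} introduces the game with offers and the amplification lemma. Section~\ref{sec:main} describes the reduction and derives Theorem~\ref{thm:main}, leaving two lemmas to Section~\ref{sec:lemmas}. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}. Section~\ref{sec:appl} deals with $(1:b)$ games and contains the proof of Theorem~\ref{thm:threshold}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $m=p+q$. We will repeatedly use the fact that a divisor of $m$ smaller than $d(p,q)$ is at most $p$.

Let $S$ be a set of positive integers. The \emph{$S$-game} on a hypergraph starts with all vertices \emph{available}. In each round, Enforcer \emph{offers} a set $F$ of available vertices with $|F|\in S$, and the available vertices outside $F$ are \emph{dropped}. Avoider then \emph{picks} one vertex of $F$, and the rest of $F$ stays available. Enforcer wins as soon as the picked vertices contain a hyperedge; in particular, he wins at once if there is an empty hyperedge. Avoider wins if he runs out of offers first.

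A hyperedge is \emph{alive} if it has no dropped vertex. From any position, the game continues as the $S$-game on the available vertices, whose hyperedges are the unpicked parts of the alive hyperedges.

A \emph{window} is the set of all positive integers lying in $p$ given consecutive classes modulo $m$.

\begin{lemma}\label{lem:offer}
Let $H$ have $n$ vertices, and let $S$ be the window of the classes $n,n-1,\dots,n-p+1$. Enforcer wins the $(p:q)$ game on $H$ if and only if he wins the $S$-game on $H$.
\end{lemma}

\begin{proof}
Let the vertices of each turn be claimed one at a time. Then Avoider is to move exactly when the number of free vertices is in $S$. Hence a winning strategy for Enforcer in the $(p:q)$ game gives one in the $S$-game: he always offers the set of free vertices.

Conversely, suppose that Enforcer wins the $S$-game. He plays it in his head, and keeps his current offer $F$ free in the real game. When Avoider claims a vertex of $F$, he treats it as her pick and moves on to his next offer. He ignores her other moves. When he must claim a vertex, the number of free vertices is not in $S$, whereas $|F|$ is. So he can claim a vertex outside $F$. As all vertices get claimed, Avoider answers every offer in the end, and she fills a hyperedge.
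\end{proof}

\begin{lemma}\label{lem:mono}
Suppose that every hyperedge of $H$ contains a hyperedge of $H'$. If Enforcer wins the $S$-game on $H$, then he wins it on $H'$.
\end{lemma}

\begin{proof}
He simulates the game on $H$. If his offer contains a vertex that is not in $H'$, he pretends that Avoider has picked this vertex. Otherwise he really makes the offer. The simulated picks end up containing a hyperedge of $H'$, and its vertices were really picked.
\end{proof}

In particular, it is enough for Enforcer to win on a subhypergraph.

A \emph{sunflower} with \emph{core} $T$ is a family of sets $T\cup P_1,\dots,T\cup P_L$, where the \emph{petals} $P_i$ are disjoint from $T$ and from each other. The next lemma says that a large sunflower with small petals is as good for Enforcer as its core. Its case $X=\emptyset$ is essentially the result of Ferber, Krivelevich and Naor~\cite{FKN} for Enforcer.

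\begin{lemma}\label{lem:sunflower}
Let $S$ be a window, $0\le j<d(p,q)$ and $x\ge0$. There is an integer $L=O_{j,x}(m^j)$ with the following property. Let $|X|\le x$, and suppose that Enforcer wins the $S$-game on a hypergraph $(X,K\cup\{T\})$. Let $P_1,\dots,P_L$ be sets of size at most $j$, disjoint from $X$ and from each other. Then Enforcer wins the $S$-game with hyperedges $K\cup\{T\cup P_1,\dots,T\cup P_L\}$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, take $L=1$. For $j\ge1$, let $L'$ be the value for $j-1$, and put $L=2L'+m(x+jL')$. If $L'$ petals have size less than $j$, we are done. Otherwise Enforcer keeps only the petals of size $j$, of which there are more than $L'+m(x+jL')$.

In each round, he offers all unpicked vertices of $X$ and of the remaining petals, after dropping fewer than $m$ untouched petals to bring the size into $S$. This is possible because $\gcd(j,m)\le p$, so that every coset of the subgroup of $\mathbb Z_m$ generated by $j$ meets the window.

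After at most $x+jL'$ rounds, Avoider has touched $L'$ petals, and the supply of untouched petals has not run out. Let $A$ be the set of her picks. By Lemma~\ref{lem:mono}, Enforcer wins with the hyperedges $\{e\setminus A: e\in K\cup\{T\}\}$. The touched petals have at most $j-1$ unpicked vertices each, so the induction hypothesis applies to the current position.
\end{proof}

Now fix an integer $d\ge2$. The \emph{$d$-game} is the $S$-game in which $S$ consists of all positive integers not divisible by $d$. A hypergraph is \emph{$d$-safe} if Avoider wins the $d$-game on it. A \emph{block} is a hyperedge of size $d$. A single block is $d$-safe, since the first offer drops one of its vertices. An isolated vertex is $d$-safe too. For $d=2$, the following lemma is contained in the study of disjoint unions in~\cite{GGP}.

\begin{lemma}\label{lem:safe}
A disjoint union of $d$-safe hypergraphs is $d$-safe. Moreover, if $d$ divides $m$ and $d>p$, then Avoider wins the $(p:q)$ game on every $d$-safe hypergraph with $n\equiv-1\pmod d$ vertices.
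\end{lemma}

\begin{proof}
Every offer meets one of the hypergraphs in a set whose size is not divisible by $d$, and Avoider answers there. For the second statement, the window of Lemma~\ref{lem:offer} only contains integers congruent to $-1,\dots,-p$ modulo $d$.
\end{proof}

In a given position, a hyperedge is \emph{short} if it is alive and has fewer than $d$ unpicked vertices. Consider a strategy of Enforcer in the $d$-game, stopped as soon as there is a short hyperedge. A pick is a \emph{jump} if it creates a short hyperedge, or if the offers just before and just after it have different sizes modulo $d$. A hypergraph is \emph{$(d,\kappa)$-weak} if Enforcer has a strategy that always produces a short hyperedge, with at most $\kappa$ jumps. For $\kappa=0$, this means that there is a short hyperedge from the start.

\begin{lemma}[Amplification]\label{lem:amplify}
For all $d\ge2$ and $\kappa\ge0$, there is a constant $\gamma$ such that the following holds whenever $d\le d(p,q)$. Suppose that $H$ contains $\gamma m^{d-1}$ $(d,\kappa)$-weak hypergraphs with at most $\nu\ge 1$ vertices each, and $\gamma\nu m^d$ blocks, all pairwise disjoint. Then Enforcer wins the $S$-game on $H$ for every window $S$.
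\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sunflower} with $X=T=\emptyset$ and $j=d-1$, Enforcer wins once there are $N_0=O_d(m^{d-1})$ disjoint short hyperedges. For $1\le t\le\kappa$, put
\[
N_t=d^2(\kappa+d+1)N_{t-1}.
\]
The weak hypergraphs will be called \emph{components}. A block also becomes a component, containing a short hyperedge, when Avoider first picks in it. Each component has a \emph{local offer}. If it has a short hyperedge, Enforcer fixes one, and the local offer is its unpicked part. Otherwise it is the set prescribed by the strategy of the component, given the picks made there so far.

Enforcer always offers the union of the local offers of the remaining components and of the remaining untouched blocks. He plays stages $t=\kappa,\dots,1$. Stage $t$ starts with $N_t$ components in $(d,t)$-weak positions, and it will end with $N_{t-1}$ components in $(d,t-1)$-weak positions.

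If $N_{t-1}$ components already have a short hyperedge, nothing needs to be done in this stage. Otherwise, by the pigeonhole principle, at least $d(\kappa+d+1)N_{t-1}$ components have no short hyperedge and have local offers of the same size $\rho\in\{1,\dots,d-1\}$ modulo $d$. They form the \emph{reserve}, and the other components are dropped. A component leaves the reserve and becomes \emph{advanced} at its first jump in this stage. Blocks touched in this stage are advanced as well. The stage ends when $N_{t-1}$ components are advanced. These are in $(d,t-1)$-weak positions, as required.

It remains to keep the sizes of the offers in $S$. By dropping fewer than $d$ components of the reserve and fewer than $m$ untouched blocks, Enforcer can shift the size of an offer by any element of the subgroup of $\mathbb Z_m$ generated by $\rho$ and $d$. Since $\gcd(\rho,d,m)<d\le d(p,q)$, we have $\gcd(\rho,d,m)\le p$. So one of these shifts brings the size into $S$. He does this for the first offer of the stage, and after each round in which the pick is a jump, lies in an untouched block, or lies in a component with a short hyperedge.

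After any other round, the only change is that one local offer has lost a multiple of $d$ vertices. Dropping fewer than $m$ untouched blocks then restores the size of the previous offer modulo $m$, and the reserve is not used.

Each advanced component accounts for at most $\kappa+d$ rounds of the first kind. Hence the reserve loses at most
\[
N_{t-1}+(d-1)\bigl(1+(\kappa+d)N_{t-1}\bigr)<d(\kappa+d+1)N_{t-1}
\]
components, and never runs out. Finally, all stages together last $O_{d,\kappa}(\nu N_0)$ rounds, and each round uses at most $m$ blocks. This gives the stated bounds.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

A play of the $(p:q)$ game consists of $|V|$ claims, so a depth-first search of the game tree solves the problem in polynomial space. In view of Lemmas~\ref{lem:safe} and~\ref{lem:amplify}, hardness will follow once we show that safe hypergraphs are hard to tell from weak ones.

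\subsection{Construction of the hypergraph}\label{sec:construction}

We start from the following problem. It is the complement of quantified $3$-SAT, and is therefore {\sf PSPACE}-complete~\cite{SM}.

\begin{problem}{\sc Quantified 3-DNF}

\noindent Input: A formula $\varphi=\exists x_1\forall y_1\cdots\exists x_\ell\forall y_\ell\,(T_1\vee\dots\vee T_\tau)$ with $\ell,\tau\ge1$. Each term $T_t$ is a conjunction of three literals, of the form $x_r=\alpha$ or $y_r=\alpha$ with $\alpha\in\{0,1\}$.

\noindent Output: True if and only if $\varphi$ is true.
\end{problem}

We first turn $\varphi$ into a \emph{query game}. In such a game, Enforcer asks Boolean variables one at a time, in any order and at most once each, and Avoider answers with their values. A \emph{condition} is either ``$g=\alpha$'', meaning that $g$ has been asked and answered $\alpha$, or ``$g$ is silent'', meaning that $g$ has not been asked. A \emph{pattern} is a set of conditions on distinct variables. The game comes with a list of patterns, and Enforcer wins if, at some moment, all the conditions of one of them hold.

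Our query game has $M=\ell+\tau$ \emph{levels} and two \emph{sides}, $0$ and $1$. Level $j$ has two \emph{selectors} $s_j^0,s_j^1$ and two \emph{carriers} $c_j^0,c_j^1$. If $j\le\ell$, it also has two \emph{markers} $u_j^0,u_j^1$. The intention is that Avoider sets $x_j$ by her answer to a selector of level $j$, and that Enforcer sets $y_j=\alpha$ by asking $u_j^\alpha$.

Accordingly, the \emph{refutations} of a literal $x_r=\alpha$ are the two conditions $s_r^0=1-\alpha$ and $s_r^1=1-\alpha$. The only refutation of a literal $y_r=\alpha$ is ``$u_r^\alpha$ is silent''. A \emph{signal of side $i$ at level $j$} is a pair of conditions of the following form:
\begin{itemize}
\item for $j\le\ell$, a pair $\{s=\alpha,\ u=\beta\}$, where $s$ is a selector of level $j$, $u$ is a marker of level $j$, and $\alpha+\beta\equiv i\pmod 2$;
\item for $j=\ell+t$, a condition $s=i$, where $s$ is a selector of level $j$, together with a refutation of a literal of $T_t$.
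\end{itemize}
For each side $i$, the patterns are:
\begin{itemize}
\item[(P1)] $\{c_1^i=0\}$;
\item[(P2)] $\{c_{j-1}^i=1,\ c_j^i=0,\ s_j^i\text{ is silent},\ c_j^{1-i}\text{ is silent}\}$, for $2\le j\le M$;
\item[(P3)] $\Sigma\cup\{c_j^i=0\}$, for $2\le j\le M$ and each signal $\Sigma$ of side $i$ at level $j-1$;
\item[(P4)] $\Sigma\cup\{c_M^{1-i}=1\}$, for each signal $\Sigma$ of side $i$ at level $M$.
\end{itemize}
Thus the carriers of each side pass on the value $1$ from level to level. Asking $s_j^i$ or $c_j^{1-i}$ interrupts side $i$, and we call these two variables the \emph{$i$-cuts} of level $j$. A signal of side $i$ at level $j-1$ repairs the interruption.

We now define a hypergraph $G_\varphi$, for a given $d\ge3$. Each variable $g$ of the query game has its own set of $2d$ vertices
\[
V_g=P_g\cup Y_g\cup\{a_g^0,a_g^1\},\qquad |P_g|=|Y_g|=d-1,
\]
with two hyperedges
\[
A_g=P_g\cup\{a_g^0,a_g^1\},\qquad B_g=Y_g\cup\{a_g^0,a_g^1\}.
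\]
The condition $g=\alpha$ is \emph{represented} by $P_g\cup\{a_g^\alpha\}$, and ``$g$ is silent'' is represented by $Y_g$. For each pattern, we add as a hyperedge the union of the sets that represent its conditions. Patterns (P2) give hyperedges of size $4d-2$, and all other hyperedges have size at most $3d$.

\subsection{Sketch of the proof}

The reduction rests on three lemmas. The first is proved in Section~\ref{sec:order}, and the other two in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:query}
Avoider wins the query game if and only if $\varphi$ is true.
\end{lemma}

\begin{lemma}\label{lem:enforcer}
If Enforcer wins the query game, then $G_\varphi$ is $(d,3d)$-weak.
\end{lemma}

\begin{lemma}\label{lem:avoider}
If Avoider wins the query game, then $G_\varphi$ is $d$-safe.
\end{lemma}

Taking them for granted, we obtain the following statement.

\begin{proposition}\label{prop:gap}
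For every fixed $d\ge2$, one can compute from $\varphi$, in polynomial time, a hypergraph $G$ of rank at most $4d-1$ that is $d$-safe if $\varphi$ is true, and $(d,3d)$-weak if $\varphi$ is false.
\end{proposition}

\begin{proof}
For $d\ge3$, take $G=G_\varphi$.

For $d=2$, we use the theorem of Gledel and Oijid~\cite{GO}: the {\sc $(1:1)$-Avoider-Enforcer} problem is {\sf PSPACE}-complete on hypergraphs of rank at most $6$. It provides such a hypergraph $H=(V,E)$ on which Avoider wins exactly when $\varphi$ is true. If $|V|$ is odd, let $G=H$. Otherwise, as in~\cite{GO}, let $G$ be obtained by adding one new vertex $v_0$ to all the hyperedges.

This does not change the winner. If Avoider wins on $H$, she follows her strategy until $V$ is exhausted or Enforcer claims $v_0$. In both cases he owns a vertex of every hyperedge. If Enforcer wins on $H$, he follows his strategy and sets $v_0$ aside. Whenever Avoider claims the vertex set aside before the end, he sets aside another free vertex and pretends that she has claimed it. He never claims a vertex set aside, so she gets all of them and fills a hyperedge of $G$.

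Since $G$ has an odd number of vertices, Lemma~\ref{lem:offer} shows that the $(1:1)$ game and the $2$-game on $G$ have the same winner. All offers of the $2$-game have odd size, so a winning strategy of Enforcer produces a short hyperedge with at most one jump.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=d(p,q)$, and let $G$ be given by Proposition~\ref{prop:gap}. Let $H$ be the disjoint union of as many copies of $G$ and as many blocks as Lemma~\ref{lem:amplify} requires for $\kappa=3d$. Add isolated vertices so that $|V(H)|\equiv-1\pmod d$. Then $H$ has polynomial size and rank at most $4d-1$.

If $\varphi$ is true, Avoider wins the $(p:q)$ game on $H$ by Lemma~\ref{lem:safe}. If $\varphi$ is false, Enforcer wins it by Lemmas~\ref{lem:amplify} and~\ref{lem:offer}. This proves the hardness.

In rank at most $d$, Theorem~\ref{thm:local} reduces the problem to solving $O(|V|^N)$ games with at most $N$ vertices each, which takes polynomial time.
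\end{proof}

\subsection{Order of the queries}\label{sec:order}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
\textbf{Suppose that $\varphi$ is false.} Enforcer sets $w_0=0$ and, for $j=1,\dots,M$, asks the selector $s_j^{w_{j-1}}$.
\begin{itemize}
\item If $j\le\ell$, he reads the answer as $x_j$, chooses $y_j$ by a strategy that falsifies the formula, and asks $u_j^{y_j}$. He lets $w_j$ be the sum of the two answers modulo $2$.
\item If $j>\ell$, he lets $w_j$ be the answer.
\end{itemize}
Every term has a false literal, and one of the refutations of this literal holds. So at each level $j$, a signal of side $w_j$ holds.

Enforcer now asks all the carriers of side $i=1-w_M$. If $c_1^i=0$, he wins by (P1), and if $c_M^i=1$, he wins by (P4). Otherwise, $c_{j-1}^i=1$ and $c_j^i=0$ for some $j$. If $w_{j-1}=i$, he wins by (P3). If not, both $i$-cuts of level $j$ are silent, and he wins by (P2).

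\medskip
\textbf{Suppose that $\varphi$ is true.} Avoider will always give equal answers to the two selectors of a level, and equal answers to the two markers of a level.

Enforcer \emph{enters} level $j$ when he asks a selector or a carrier of this level, and no selector or carrier of level $j$ or higher has been asked before. The entry is \emph{legitimate} if $j=1$, or if some signal at level $j-1$ holds at that moment. As long as all entries are legitimate, the levels are entered in the order $1,2,\dots$, and a signal has held at every level below the last one entered.

During this period, Avoider answers $1$ to carriers and $0$ to markers. She defines $y_r$ as the superscript of the first marker asked at level $r$. When a selector of level $j\le\ell$ is asked, $y_1,\dots,y_{j-1}$ are already defined, and she answers with the value $x_j$ given by a winning strategy for $\varphi$. She answers $0$ to the other selectors.

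No pattern holds during this period. Indeed, no carrier is answered $0$, so only (P4) is possible, and it requires a signal at level $M$. Then a signal has held at each level $\ell+t$, necessarily after level $\ell+1$ was entered. By the time of that entry, all the $x_r$ and $y_r$ are defined, and they satisfy some term $T_t$. No refutation of a literal of $T_t$ can hold from then on, which is a contradiction.

Now consider the first entry that is not legitimate. It is made at some level $j\ge2$, by asking an $i$-cut for some side $i$. Starting with this query, Avoider can ensure that no signal of side $i$ ever holds at a level $j'\ge j-1$:
\begin{itemize}
\item If no selector of level $j'$ has been answered, she answers $1-i$ to its selectors and keeps answering $0$ to its markers. This covers all $j'\ge j$.
\item If a selector of level $j-1\le\ell$ has been answered, then no marker of this level has been asked, since no signal holds there. She answers these markers so that the sum is $1-i$.
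\item If a selector of level $j-1>\ell$ has been answered, then no refutation of a literal of the corresponding term holds. None will hold later, because the common answer to the selectors is already fixed at each level $r\le\ell$, and an asked marker never becomes silent again.
\end{itemize}
She answers $0$ to the carriers $c_{j'}^i$ with $j'\ge j$, none of which has been asked before, and $1$ to all other carriers.

Patterns (P1) fail because $j\ge2$. A pattern (P2) could only hold on side $i$ at level $j$, where an $i$-cut has been asked. Patterns (P3) fail for lack of a signal of side $i$. Patterns (P4) need either such a signal or $c_M^i=1$, so they fail too. Hence Avoider wins.
\end{proof}

\section{Proofs of Lemma~\ref{lem:enforcer} and Lemma~\ref{lem:avoider}}\label{sec:lemmas}

Both proofs translate the query game into the $d$-game on $G_\varphi$, where $d\ge3$. Enforcer asks $g$ by dropping vertices of $Y_g$, and Avoider answers $\alpha$ by picking $a_g^\alpha$.

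\subsection{Proof of Lemma~\ref{lem:enforcer}}

\begin{proof}
Enforcer follows a winning strategy of the query game, and keeps a set $R_g$ available for each variable $g$. If $g$ is silent, then $R_g=V_g$. If $g$ has been asked, then exactly one vertex of $A_g$ has been picked, and $R_g$ consists of its other $d$ vertices. In both cases, $d$ divides $|R_g|$.

We first show that if $R_g$ is contained in an offer and Avoider picks in $R_g$, then Enforcer gets a short hyperedge within two more rounds. If $g$ has been asked, $A_g$ is short at once. If $g$ is silent, he offers the remaining $2d-1$ vertices of $V_g$, and then, if needed, the remaining $2d-2$. Both offers are legal since $d\ge3$. Two of the three picks lie in $A_g$, or two lie in $B_g$, and this hyperedge is short. We refer to this as \emph{punishing} the pick.

To ask $g$, Enforcer offers
\[
A_g\cup\bigcup_{h\ne g}R_h,
\]
whose size is $1$ modulo $d$. He punishes a pick outside $A_g$. A pick in $A_g$ lies in $P_g\cup\{a_g^\alpha\}$ for some $\alpha$, and he takes such an $\alpha$ as the answer.

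If no pick is punished, some pattern eventually holds. Let $g_1,\dots,g_t$ be its variables, where $t\le4$, and let $e$ be its hyperedge. For each $r$, the unpicked part $Z_r$ of $e\cap V_{g_r}$ is a subset of $R_{g_r}$ of size $d-1$.

For $r=1,\dots,t-1$ in turn, Enforcer repeatedly offers the unpicked vertices of $Z_r$ together with $R_{g_{r+1}}\cup\dots\cup R_{g_t}$, until all of $Z_r$ is picked. The sizes of these offers are not divisible by $d$, and he punishes any pick outside $Z_r$. If there is no such pick, only $Z_t$ remains of $e$, so $e$ is short.

All the offers used to ask variables have the same size modulo $d$, and at most $3(d-1)+2$ rounds come after them. There are therefore at most $3d$ jumps.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:avoider}}

\begin{proof}
Avoider plays a fictitious query game with a winning strategy, and maintains one \emph{protected} set inside each $V_g$. Initially it is $V_g$ itself. She examines the dropped vertices one at a time. When she meets the first dropped vertex $z$ of $V_g$, she replaces the protected set, once and for all, as follows.
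\begin{enumerate}
\item If $z\in Y_g$, she considers that $g$ is asked. If her strategy answers $\alpha$, she protects $P_g\cup\{a_g^{1-\alpha}\}$.
\item If $z=a_g^\alpha$, she protects $P_g\cup\{a_g^{1-\alpha}\}$.
\item If $z\in P_g$, she protects $Y_g\cup\{a_g^0\}$.
\end{enumerate}
In cases 2 and 3, the variable $g$ stays silent forever.

Her rule is never to pick in a protected set that has no dropped vertex. As long as she obeys it, these sets are contained in the current offer. They are disjoint and their sizes are multiples of $d$, so they cannot cover the offer. She can therefore always obey the rule.

Stop the game at any moment, and let her process all the available vertices as if they were dropped. Every $V_g$ has now been treated by one of the three cases, and every protected set contains a dropped vertex. It is enough to check that every hyperedge contains a dropped vertex.

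In each of the three cases, $A_g$ and $B_g$ both contain $z$ or the protected set. Now consider a pattern. One of its conditions fails in the fictitious game.
\begin{itemize}
\item If this condition is ``$g$ is silent'', we are in case 1, and $z\in Y_g$.
\item If it is $g=\alpha$ and $g$ was answered $1-\alpha$, then $P_g\cup\{a_g^\alpha\}$ is protected.
\item If it is $g=\alpha$ and $g$ is silent, we are in case 2 or 3. Then $P_g\cup\{a_g^\alpha\}$ contains $z$ or is protected.
\end{itemize}
So the set representing this condition contains a dropped vertex, and so does the hyperedge of the pattern.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

In this section, $d=d(p,q)$. If $|X|\equiv|V|\pmod m$, then Lemma~\ref{lem:offer} assigns the same window to $H[X]$ and to $H$. By Lemma~\ref{lem:mono}, a win of Enforcer on $H[X]$ thus gives a win on $H$, in any rank. The theorem is about the converse.

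\subsection{Hypergraphs of rank at most $d$}

We need a version for sequences of the sunflower argument of Erd\H{o}s and Rado~\cite{ER}. Here ``bounded'' means bounded independently of $i$.

\begin{lemma}\label{lem:cores}
Every infinite sequence of hypergraphs of rank at most $k$ has a subsequence $(G_i)_{i\ge1}$ for which there are families of sets $K_i$, of bounded size, such that:
\begin{itemize}
\item every hyperedge of $G_i$ contains a member of $K_i$;
\item every member of $K_i$ is a hyperedge of $G_i$, or the core of a sunflower of $G_i$ with at least $i$ petals.
\end{itemize}
\end{lemma}

\begin{proof}
The conclusion is preserved when passing to a further subsequence. We use induction on $k$, and take $K_i=E(G_i)$ for $k=0$.

If infinitely many of the hypergraphs have an empty hyperedge, or if they contain arbitrarily many pairwise disjoint hyperedges, take $K_i=\{\emptyset\}$ along a suitable subsequence. Otherwise, the union of a maximal family of disjoint hyperedges has bounded size and meets every hyperedge. Along a subsequence, it has a constant size $t$. Write it as $\{v_{i,1},\dots,v_{i,t}\}$.

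For $r=1,\dots,t$ in turn, apply the induction hypothesis to the hypergraphs $\{e\setminus\{v_{i,r}\}: v_{i,r}\in e\in E(G_i)\}$, and add $v_{i,r}$ to each of the sets obtained. The union of these $t$ families is the required $K_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} for $k\le d$]
There are finitely many windows, and any $X\subseteq V$ can be enlarged by fewer than $m$ vertices so that $|X|\equiv|V|\pmod m$. So if the statement fails, there are a window $S$ and hypergraphs $H_i$ of rank at most $d$ such that Enforcer wins the $S$-game on $H_i$, but on no subhypergraph of $H_i$ with at most $i$ vertices. In particular, $H_i$ has no empty hyperedge. In the rest of the proof, all wins refer to the $S$-game.

Call \emph{defect} a hyperedge of size less than $d$, or a pair of distinct intersecting blocks. Such a pair has between $d+1$ and $2d-1$ vertices, and any pick in it creates a short hyperedge. So it is $(d,1)$-weak.

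A large enough constant number of pairwise disjoint defects gives Enforcer a win. If many are of the first kind, this follows from Lemma~\ref{lem:sunflower}. If many are of the second kind, it follows from Lemma~\ref{lem:amplify}, where some of the pairs supply the blocks. Hence a maximal family of disjoint defects in $H_i$ covers a set $C_i$ of bounded size. The hyperedges that avoid $C_i$ form a family $D_i$ of pairwise disjoint blocks.

Apply Lemma~\ref{lem:cores} to the hypergraphs formed by the hyperedges that meet $C_i$. A sunflower with empty core has at most $|C_i|$ petals there. So for large $i$, the members of $K_i$ are nonempty, and their sunflowers have petals of size at most $d-1$. Move from $D_i$ to $K_i$ the boundedly many blocks that meet a member of $K_i$. The remaining blocks of $D_i$ are now disjoint from all members of $K_i$.

Every hyperedge of $H_i$ contains a member of $K_i\cup D_i$, so Enforcer wins on $K_i\cup D_i$ by Lemma~\ref{lem:mono}. Along a subsequence, all the $K_i$ are isomorphic to one hypergraph $K$. Let $t$ be the least number of disjoint blocks that must be added to $K$ for Enforcer to win. Then $t\le|D_i|$ for all $i$. Adding $t$ blocks of $D_i$ to $K_i$ gives a hypergraph $K_i'$ of bounded size on which he wins.

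Consider one by one the members $T$ of $K_i'$ that are not hyperedges of $H_i$. Each is the core of a sunflower of $H_i$ with at least $i$ petals, and only boundedly many of these petals meet the current hypergraph. For large $i$, Lemma~\ref{lem:sunflower} lets us replace $T$ with boundedly many hyperedges of this sunflower, while keeping a win for Enforcer. After boundedly many replacements, we get a subhypergraph of $H_i$ of bounded size on which he wins. This is a contradiction.
\end{proof}

\subsection{Hypergraphs of rank $d+1$}

\begin{proof}[Proof of Theorem~\ref{thm:local} for $k>d$]
For $t\ge2$, let $\Pi_t$ have hyperedges $e_1,\dots,e_t$, where consecutive hyperedges share exactly one vertex and the other pairs are disjoint. The hyperedges $e_1$ and $e_t$ have size $d$, and the others have size $d+1$. Then $\Pi_t$ has $dt-1$ vertices.

Let Enforcer offer all of them, and let $e_r$ be the first hyperedge containing Avoider's pick. If the pick lies in $e_1\cup e_t$, a short hyperedge appears. Otherwise, what remains of $e_1,\dots,e_r$ is a copy of $\Pi_r$ with $r<t$, and he continues there. All his offers have size $-1$ modulo $d$, so $\Pi_t$ is $(d,1)$-weak.

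Given $N$, choose $t$ with $dt-1>N$. Let $H$ be a disjoint union of copies of $\Pi_t$, blocks and isolated vertices, large enough for Lemma~\ref{lem:amplify}, with $|V(H)|\equiv-1\pmod d$. Enforcer wins the $(p:q)$ game on $H$.

Let $|X|\le N$ and $|X|\equiv|V(H)|\pmod m$. In each copy of $\Pi_t$, some hyperedge $e_r$ is not contained in $X$. Replace $e_j$ with $e_j\setminus e_{j-1}$ for $1<j<r$, and with $e_j\setminus e_{j+1}$ for $r<j<t$. This shows that the hyperedges of $H[X]$ contain pairwise disjoint sets of size $d$. By Lemmas~\ref{lem:mono} and~\ref{lem:safe}, the hypergraph $H[X]$ is $d$-safe, and Avoider wins the $(p:q)$ game on it.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The $(1:b)$ games}

For $p=1$, Theorem~\ref{thm:main} shows that the complexity, like the winner, does not vary monotonically with the bias.

\begin{corollary}
Fix $k\ge7$. On hypergraphs of rank at most $k$, the {\sc $(1:b)$-Avoider-Enforcer} problem is {\sf PSPACE}-complete if $b+1$ has a prime factor at most $(k+1)/4$. It is polynomial if $b+1$ has no prime factor smaller than $k$. Each case occurs for a set of biases of positive density.
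\end{corollary}

In rank $7$, for example, the problem is {\sf PSPACE}-complete for every odd $b$, and polynomial whenever $b+1$ is coprime to $30$.

\subsection{The lower threshold bias}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $G$ be given by Proposition~\ref{prop:gap} for $d=2$, and let $\nu$ be its number of vertices. By adding isolated vertices, we may assume that $\nu$ exceeds any given constant. Put $B=\nu^{\lceil1/\varepsilon\rceil}$, and let $\gamma$ be the constant of Lemma~\ref{lem:amplify} for $d=2$ and $\kappa=6$.

Let $H$ be the disjoint union of $\gamma(B+1)$ copies of $G$ and of $\gamma\nu(B+1)^2$ hyperedges of size $2$. Add one isolated vertex if needed to make the number $n$ of vertices odd. This hypergraph has rank at most $7$ and is computed in polynomial time. Since $n=O(B^{2+\varepsilon})$, we have $B\ge n^{1/2-\varepsilon}$ when $\nu$ is large enough.

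If $\varphi$ is true, then $H$ is $2$-safe, and Avoider wins the $(1:b)$ game for every odd $b$ by Lemma~\ref{lem:safe}. If $\varphi$ is false, then Lemma~\ref{lem:amplify} applies to every $b\le B$, because $d(1,b)\ge2$. Enforcer wins all these games, so $f^-(H)\ge B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGT} M.~Bednarska-Bzd\k{e}ga, O.~Ben-Eliezer, L.~Gishboliner and T.~Tran. On the separation conjecture in Avoider-Enforcer games. \emph{J. Combin. Theory Ser. B} 138, 2019.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s. Biased positional games. \emph{Ann. Discrete Math.} 2, 1978.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35, 1960.

\bibitem{ES} P.~Erd\H{o}s and J.~L. Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A} 14, 1973.

\bibitem{FKN} A.~Ferber, M.~Krivelevich and A.~Naor. Avoider-Enforcer games played on edge disjoint hypergraphs. \emph{Discrete Math.} 313, 2013. arXiv:1208.5878.

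\bibitem{FKK} A.~Fl\"ogel, M.~Karpinski and H.~Kleine B\"uning. Subclasses of quantified Boolean formulas. In \emph{Computer Science Logic (CSL 1990)}.

\bibitem{Gal} F.~Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. arXiv:2509.13819, 2025.

\bibitem{GGP} F.~Galliot, V.~Gledel and A.~Parreau. The Avoider-Enforcer game in hypergraphs of rank 3. \emph{Electron. J. Combin.} 33(2), 2026. arXiv:2503.21672.

\bibitem{GGS} F.~Galliot, S.~Gravier and I.~Sivignon. Maker-Breaker is solved in polynomial time on hypergraphs of rank 3. arXiv:2209.12819, 2022.

\bibitem{GO} V.~Gledel and N.~Oijid. Avoidance games are PSPACE-complete. In \emph{STACS 2023}. arXiv:2209.11698.

\bibitem{GOTT} V.~Gledel, N.~Oijid, S.~Tavenas and S.~Thomass\'e. On the complexity of Client-Waiter and Waiter-Client games. In \emph{ICALP 2025}.

\bibitem{HJ} A.~W. Hales and R.~I. Jewett. Regularity and positional games. \emph{Trans. Amer. Math. Soc.} 106, 1963.

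\bibitem{HKS} D.~Hefetz, M.~Krivelevich and T.~Szab\'o. Avoider-Enforcer games. \emph{J. Combin. Theory Ser. A} 114, 2007.

\bibitem{Kri} M.~Krivelevich. Positional games. In \emph{Proceedings of the ICM 2014}. arXiv:1404.2731.

\bibitem{Lu} X.~Lu. A matching game. \emph{Discrete Math.} 94, 1991.

\bibitem{MS} T.~Miltzow and M.~Stojakovi\'c. Avoider-Enforcer game is NP-hard. arXiv:2208.06687, 2022.

\bibitem{Sch} T.~J. Schaefer. On the complexity of some two-person perfect-information games. \emph{J. Comput. System Sci.} 16, 1978.

\bibitem{SM} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In \emph{STOC 1973}.

\end{thebibliography}

\end{document}
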